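# Permission Inference for Multithreaded Java-like Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the permission annotations of concurrent separation logic can be generated automatically. We consider Boolean programs with unbounded thread creation, monitors, semaphores and thread joining. We ask whether a given program has any proof at all, with arbitrary assertions and arbitrary ghost state.

Data race freedom is decidable for these programs. We show that provability is undecidable when three features are combined: fractional permissions, thread joining, and ghost updates that are chosen locally, as with auxiliary variables. Removing any one of them restores decidability. Without join, provability is decidable even though the number of threads is unbounded. With exclusive permissions, or with the nondeterministic ghost updates of Iris, it is 2EXPTIME-complete, join included. In every decidable case the algorithm returns an annotation whenever one exists.

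## 1. Introduction

### 1.1. Motivation and Context

Concurrent separation logic [OHe07, Bro07] with fractional permissions [Boy03, BCOP05] is a standard basis for verifying multithreaded code. Amighi, Haack, Huisman and Hurlin [AHHH15] developed it for a Java-like language with dynamic threads, joining and reentrant monitors. Its main cost falls on the user, who has to supply an invariant for every monitor and a contract for every thread. The conclusion of [AHHH15] therefore asks whether permission annotations can be generated.

Existing inference methods search for annotations of a fixed format, such as linear constraints, types or shape formulas (see Section 6). When such a method fails, a proof of another format may still exist. We study the problem without fixing a format.

> **Permission inference.** Given a program, decide whether it has a proof, and if so produce one.

For a Turing-complete language this is undecidable for trivial reasons. The informative case is a language for which correctness itself is decidable. We take Boolean programs, such as those obtained by predicate abstraction, with an unbounded number of threads. Their race freedom is a coverability problem for Petri nets [GS92]. Inference raises three further difficulties:

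- Some race-free programs have no proof, so a model checker does not answer the question.
- There is no evident bound on the fractions or on the ghost state that a proof may need.
- Each thread has to decide where its permissions go, using only what it has learned by synchronizing. This resembles distributed synthesis with causal memory, which is undecidable for unboundedly many players [FO17].

### 1.2. Permission Inference Informally

In the following program, `commit` initializes a monitor and hands it its invariant.

```
main:  commit m;  x := true;  fork t;  fork t
t:     lock m;  first := not done;  done := true;  unlock m;
       if (first) x := false
```

The variable `first` is thread-local. The program is race-free, because only the first thread to enter `m` writes `x`. It has no proof, however. The permission for `x` cannot be given to `m` at the commit, since `main` still needs it. At the first fork it must go entirely to the new thread, which may enter first. It must also stay entirely with `main`, since the second thread may enter first.

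This suggests a game between a piece of permission and the scheduler. At each synchronization the piece chooses where to go, and it loses if a write happens somewhere else. We call the losing positions *exposed*. A proof must bring some permission to every access along a path that avoids them.

The difficulty lies in what the piece knows. With auxiliary variables it knows only its causal past, and a position may look exposed there although the danger has passed in real time. With join, this stale knowledge can simulate perfect FIFO channels. Without join, a bounded number of stale states at a time turns out to suffice.

### 1.3. Contributions

We call a ghost update *local* if its result is chosen independently of the other threads' resources, and *global* if it may depend on them. Section 2.3 gives the definitions.

**Theorem 1.1 (Permission Inference).** *For the programs of Section 2.1, the existence of a proof has the following status.*

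| Logic | Without join | With join |
|---|---|---|
| exclusive permissions | 2EXPTIME-complete | 2EXPTIME-complete |
| fractions, global updates | 2EXPTIME-complete | 2EXPTIME-complete |
| fractions, local updates | decidable, 2EXPTIME-hard | undecidable ($\Pi^0_1$-complete) |

*In each decidable case an annotation can be computed whenever one exists. Undecidability holds already for race-free programs with four monitors.*

The last row is the main result. It has two consequences for tools. First, no mechanically checkable format of annotations covers all programs that are provable with local updates. Second, this obstacle can be avoided. Every proof with local updates is also a proof with global updates, so one terminating algorithm verifies all those programs, provided that it may use global updates in its output.

### 1.4. Overview

Section 2 presents the language and the logic, and restates provability in terms of exposure. Section 3 proves the first two rows of the table and the lower bound. Section 4 proves decidability for local updates without join, and Section 5 proves undecidability with join. Sections 6 and 7 discuss related work and conclude.

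## 2. The Language and its Logic

### 2.1. Syntax

A program has finitely many Boolean *fields* $x$, initially false, and finitely many *synchronizers* $m$. Its code is a finite graph of *control points*. The graph has an initial point $q_0$, a point $q_{\rm end}$ without outgoing edges, and a set of error points. Each edge carries one of the actions

$$\mathsf{skip}\quad x?v\quad x!v\quad \mathsf{acq}\ m\quad \mathsf{rel}\ m\quad \mathsf{fork}\ p\quad \mathsf{start}\ p\quad \mathsf{join}.$$

The action $x?v$ reads $x$ and proceeds only if its value is $v$, and $x!v$ writes $v$. A synchronizer is a semaphore that initially has no permits. Both $\mathsf{fork}\ p$ and $\mathsf{start}\ p$ create a thread at $p$. With $\mathsf{start}$, the creator stores a *handle* to the new thread, replacing any earlier handle, and $\mathsf{join}$ waits for that thread.

We require that no path of the graph leads from the argument of a $\mathsf{start}$ to a $\mathsf{start}$ edge. Unrestricted nesting would simulate recursion and make race freedom undecidable. A program is *without join* if it uses neither $\mathsf{start}$ nor $\mathsf{join}$.

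*Java's primitives.* A monitor is a synchronizer with a single permit, and its first $\mathsf{rel}$ is the `commit` of [AHHH15]. For non-recursive, block-structured locking of named monitors, the reentrancy level is a function of the control point. Inner entries and exits transfer no permissions and become $\mathsf{skip}$. A `wait` becomes $\mathsf{rel}$ followed by $\mathsf{acq}$, and `notify` becomes $\mathsf{skip}$. This matches the contracts in [AHHH15] and Java's spurious wake-ups. A statically named thread that is joined once needs no handle, as it can release a semaphore when it finishes.

### 2.2. Operational Semantics

A *state* consists of a memory and a finite set of *holders*. A holder is a thread or a permit of some synchronizer. A *step* executes an edge. It consumes its input holders and produces fresh output holders, so a thread holder is a thread at one moment of its life.

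| Action | Inputs | Outputs |
|---|---|---|
| $\mathsf{skip}$, $x?v$, $x!v$ | the thread | the thread |
| $\mathsf{acq}\ m$ | the thread, a permit of $m$ | the thread |
| $\mathsf{rel}\ m$ | the thread | the thread, a permit of $m$ |
| $\mathsf{fork}\ p$, $\mathsf{start}\ p$ | the thread | the thread, a thread at $p$ |
| $\mathsf{join}$ | the thread, its child at $q_{\rm end}$ | the thread, without handle |

Here the *child* is the thread to which the handle points. A *run* is a finite sequence of steps from the state $\sigma_0$, whose only holder $b_0$ is a thread at $q_0$. A thread is *about to* read or write $x$ if such an edge leaves its control point. A *race* is a state in which one thread is about to write a field and another is about to access it. A program is *correct* if no run reaches a race or an error point.

*Causality.* As in net unfoldings [Eng91], we name a step by its edge and inputs, and an output by its step and position. The *predecessors* of a holder are the inputs of the step that produced it, and its *ancestors* are obtained by iterating this. The *causal order* on steps is generated by "an output of $e$ is an input of $e'$". We write ${\downarrow}b$ for the set of steps at or below the producer of $b$. It is determined by the name of $b$.

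**Lemma 2.1 (Reordering).** *Let $C$ be the set of steps of a run of a race-free program. Every enumeration of $C$ that respects the causal order is a run with the same last state. The writes to any one field are causally ordered.*

*Proof.* Two adjacent incomparable steps have disjoint inputs, all present before the first of them. If they access the same field and one of them writes it, that state is a race. Otherwise they commute. Any two enumerations are connected by such swaps. Two incomparable writes to a field could be made adjacent, which again gives a race. ∎

A *configuration* is a downward closed set $D$ of steps of a run. In a race-free program it has a well-defined state $\mathrm{st}(D)$. For configurations $D\subseteq D'$, the steps of $D'\setminus D$ lead from $\mathrm{st}(D)$ to $\mathrm{st}(D')$.

*Markings.* The *marking* of a state counts tokens on the following places:

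- $(x,v)$, if field $x$ has value $v$;
- $m$, for each permit of $m$;
- $(q,q')$, for each thread at $q$ with a child at $q'$;
- $q$, for each remaining thread at $q$.

A child has no handle, so each thread is counted once. Steps act on markings as the transitions of a Petri net of polynomial size. Correctness is thus a coverability problem, and lies in EXPSPACE [Rac78].

### 2.3. Verification

We present proofs as annotations of the control graph, with semantic assertions. The results therefore do not depend on an assertion language. We also allow arbitrary ghost state, which the system of [AHHH15] does not have.

Fix a partial commutative monoid $G$. A *resource* consists of a *share* in $[0,1]$ for each field, a value for each field with positive share, and an element of $G$. The product $r\cdot r'$ adds the shares, unites the values and multiplies in $G$. It is defined if the sums are at most $1$, the values agree, and the product in $G$ is defined. An *assertion* is a set of resources, and $P*Q$ is the set of defined products.

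Write $r'\sqsubseteq r$ if the shares of $r'$ are at most those of $r$ and its values are those of $r$. The entailment $P\Rrightarrow Q$ includes a ghost update, and comes in two versions.

- **Local.** For each $r\in P$ there is $r'\in Q$ with $r'\sqsubseteq r$ such that, for each $f$ with $r\cdot f$ defined, $r'\cdot f$ is defined.
- **Global.** For each $r\in P$ and each $f$ with $r\cdot f$ defined, there is $r'\in Q$ with $r'\sqsubseteq r$ and $r'\cdot f$ defined.

Local updates cover assignments to auxiliary variables, and the usual tokens and histories. Global updates are the nondeterministic frame-preserving updates of Iris [JKJ+18].

An *annotation* chooses $G$, an invariant $I_m$ for each synchronizer, a set of logical parameters containing a default $\bot$, and assertions $A_q^{\lambda\mu}$. The parameter $\lambda$ is that of the thread's own contract, and $\mu$ is that of its child's contract. They play the role of the class parameters of [AHHH15].

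An annotation is a *proof* if $A_{q_0}^{\bot\bot}$ contains a resource that agrees with the initial memory, the assertions at error points are empty, and each edge from $q$ to $q'$ satisfies the following condition for all $\lambda,\mu$. Omitted superscripts are $\lambda\mu$.

| Action | Condition |
|---|---|
| $\mathsf{skip}$ | $A_q\Rrightarrow A_{q'}$ |
| $x?v$ | all $r\in A_q$ have a positive share of $x$, and $\{r\in A_q: x\text{ has value }v\}\Rrightarrow A_{q'}$ |
| $x!v$ | all $r\in A_q$ have share $1$ of $x$, and $\{r[x:=v]: r\in A_q\}\Rrightarrow A_{q'}$ |
| $\mathsf{acq}\ m$ | $A_q*I_m\Rrightarrow A_{q'}$ |
| $\mathsf{rel}\ m$ | $A_q\Rrightarrow A_{q'}*I_m$ |
| $\mathsf{fork}\ p$ | $A_q\Rrightarrow A_{q'}*A_p^{\bot\bot}$ |
| $\mathsf{start}\ p$ | $A_q\Rrightarrow\bigcup_{\nu\ne\bot}A_{q'}^{\lambda\nu}*A_p^{\nu\bot}$ |
| $\mathsf{join}$ | $A_q*A_{q_{\rm end}}^{\mu\bot}\Rrightarrow A_{q'}^{\lambda\bot}$, if $\mu\neq\bot$ |

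These are the usual rules of permission-based separation logic, read semantically. With *exclusive permissions*, all shares are restricted to $\{0,1\}$.

### 2.4. Verified Programs

Fix a field $x$. We define inductively when a holder $b$ of a state $\sigma$ is *exposed* in $\sigma$. It is exposed if one of the following holds.

- **(E1)** A thread other than $b$ is about to write $x$ in $\sigma$.
- **(E2)** Some step that does not consume $b$ leads to a state in which $b$ is exposed.
- **(E3)** Some step that consumes $b$ leads to a state in which all outputs of that step are exposed.

Call a set of pairs $(\sigma,b)$ *closed* if it contains no instance of (E1), is preserved by steps that do not consume $b$, and contains an output of every step that does. By induction, no pair in a closed set is exposed.

Let $b$ occur in a run of a race-free program. For local updates, the *history* of $b$ is ${\downarrow}b$. For global updates, it is the prefix of the run that ends with the producer of $b$. The history of $b_0$ is empty. We use three derived notions.

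- The *view* of $b$ is the state after its history.
- $b$ is *safe* if it is not exposed in its view.
- $b$ is *fed* if it is safe, and it is $b_0$ or has a fed predecessor.

Finally, a state is *hot* if it can reach a state in which some thread is about to write $x$.

**Lemma 2.2.** *In a run of a race-free program:*

1. *a holder that is exposed in some state of the run is unsafe;*
2. *a step with a safe input has a safe output;*
3. *a state with an exposed holder is hot.*

*Proof.* For (1), the state is reached from the holder's view by steps that do not consume the holder, so (E2) applies. For (2), remove the step from the history of its outputs. In the resulting state the safe input is not exposed, by (1). The step leads from there to the view of its outputs, so by (E3) one of them is safe. Part (3) is an induction on exposure. ∎

The next theorem is the tool on which the later sections rest. It holds for both kinds of updates, with the corresponding notion of history.

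**Theorem 2.3 (Provability).** *A program has a proof iff it is correct and, for each field $x$ and each run, every thread about to access $x$ is fed for $x$.*

*Proof. Only if.* By induction on runs, we assign a resource to each holder of the last state, and parameters to each thread. We maintain three properties.

- Each resource satisfies the holder's assertion or invariant.
- The product of all resources is defined and agrees with the memory.
- A thread with a child has $\mu\ne\bot$, and the child has parameters $\mu,\bot$.

To extend a run by a step, apply the condition of its edge. Take $r$ to be the product of the inputs' resources, updated in the case of a write, and $f$ the product of the others. For a write, $f$ has no share of the field, so the product stays defined. Factor the resulting $r'$ among the outputs. With local updates, make these choices as a function of the edge and of the inputs' resources and parameters. The resource of a holder then depends only on its name.

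The assignment rules out races and error points, so the program is correct.

Fix $x$. An entailment may discard shares, and we return these to the acting thread. That is, put $\varphi(b_0)=1$. For each step, let $\varphi$ of the second output, if there is one, be its assigned share of $x$. Give the rest of the inputs' total to the first output. Then $\varphi$ is at least the assigned share, and it sums to $1$ in every state.

If $b$ is exposed in the last state of a run, then $\varphi(b)=0$ in that run. We show this by induction on exposure. In (E1) the writer has the whole share. In (E2) the step leaves $\varphi(b)$ unchanged. In (E3) the outputs together have at least $\varphi(b)$.

Apply this to the history of $b$, which is a run giving $b$ the same value of $\varphi$. It follows that holders with positive $\varphi$ are safe. Each such holder other than $b_0$ has a predecessor with positive $\varphi$, so they are all fed. Every thread about to access $x$ is among them.

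*If.* The holder $b_0$ is safe for every $x$. Otherwise nothing would be fed, although Lemma 2.2(3) gives a reachable writer. Give $b_0$ share $1$ of each field. At each step, divide the inputs' total share of a field equally among the outputs that are safe for it. By Lemma 2.2(2), the shares sum to $1$ in each state, and they are positive exactly on the fed holders.

Thus a thread about to read has a positive share. By Lemma 2.2(1) and (E1), a thread about to write has share $1$. For the same reason, no write to $x$ occurs between the view of a fed holder and any state of a run that contains it.

A *record* is a holder together with its history. Let $G$ consist of the finite sets of records that are present together in the last state of some run. The product is disjoint union, defined when the result lies in $G$. As $G$ is closed under subsets, it is a partial commutative monoid.

The resource of a record $\beta$ has the shares just defined, the values found in its view, and the ghost element $\{\beta\}$. Parameters are $\mathsf{start}$ steps. Let $A_q^{\lambda\mu}$ consist of the resources of records of threads at $q$ that were started by $\lambda$ and whose child was started by $\mu$, with $\bot$ for none. Let $I_m$ consist of the resources of records of permits of $m$.

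It remains to check the entailments. Let $r$ belong to a left-hand side and let $r\cdot f$ be defined. Then some run ends in a state containing the records in $r$ and $f$. The edge can be executed there with the holders of $r$ as inputs. For a read, this is because their values agree with the memory. For a join, it is because the parameter identifies the child.

Let $r'$ be the product of the outputs' resources. It has the same shares and values as $r$, and its records are present together with those of $f$. Hence $r'\cdot f$ is defined. With local histories, the outputs' records are determined by the edge and the inputs, so $r'$ does not depend on $f$. ∎

All shares in this construction are dyadic, as in [AHHH15].

**Proposition 2.4 (Exclusive Permissions).** *Replace "write" by "access" in (E1). With either kind of update, a program has a proof with exclusive permissions iff it is correct and $b_0$ is not exposed in $\sigma_0$ for any field.*

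*Proof.* Every access now needs share $1$, so the first half of the preceding proof shows that $b_0$ is not exposed. Conversely, repeat the second half with local histories, passing the whole share to the first safe output. Its holder is never exposed, so no other thread is ever about to access the field. ∎

## 3. Inference for Global Updates and for Exclusive Permissions

### 3.1. Computing Exposure

A *rule system* has $n$ control states and $d$ counters. A rule $(\kappa,a;(\kappa_1,a_1),\dots,(\kappa_k,a_k))$, with $0\le k\le2$ and vectors in $\mathbb N^d$, derives the pair $(\kappa,M)$ if $M\ge a$ and all pairs $(\kappa_i,M-a+a_i)$ have been derived. The derivable pairs are upward closed in $M$. The following is Rackoff's argument [Rac78], in the branching form used in [CS14].

**Lemma 3.1.** *Let $c\geq1$ bound the entries of the vectors $a$. Every derivable pair has a derivation of height at most $H=(2nc)^{2^{O(d\log d)}}$. The minimal derivable pairs have entries at most $cH$. They can be computed in time polynomial in $(cH+1)^d$ and the size of the system.*

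*Proof.* Let $h_i$ bound the height needed when all but $i$ counters are ignored. Then $h_0\le n$. Take a derivation that respects $i+1$ counters. On each branch, find the first node at which one of these counters is at least $ch_i$. Replace its subderivation by one of height at most $h_i$ that ignores this counter. The counter is large enough for the replacement to respect it.

The remaining nodes have at most $n(ch_i)^{i+1}$ labels, and repetitions on a branch can be cut out. So $h_{i+1}\le n(ch_i)^{i+1}+h_i$, which gives $H$. Derivability in height $j$ depends only on the counters truncated at $cj$. Dynamic programming over vectors truncated at $cH$ gives the last two claims. ∎

The rules (E1)–(E3) form a rule system of polynomial size. The control state is the place of the token that contains $b$, together with the position of $b$ if that token is a pair. The counters are the rest of the marking. So the minimal exposed pairs can be computed in doubly exponential time. The same holds for the minimal hot markings and for the variant of Proposition 2.4.

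*The generated annotation.* Since exposure is decidable, the shares in Theorem 2.3 are computable from the records. It is also decidable whether finitely many records belong to $G$. For local histories, test whether the union of the histories can be enumerated as a run that ends with all the holders present. For global histories, test whether the longest history is such a run and extends the others. So once a program is known to be provable, we can output a proof, in the form of decision procedures for its monoid and assertions. From now on we only have to decide provability.

### 3.2. The Algorithm

**Theorem 3.2.** *Provability with exclusive permissions, and provability with global updates, are in 2EXPTIME.*

*Proof.* First check correctness. The exclusive case then follows from Proposition 2.4 and Lemma 3.1.

For global updates, fix a field $x$ and give every holder a bit, saying whether it is *marked*. Initially $b_0$ is unmarked. The outputs of a step are marked iff all its inputs are. An additional operation marks any holder that is exposed in the current state.

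By Lemma 2.2(1) and induction, a marked holder is not fed. If every unsafe holder is marked as soon as it is produced, then every holder that is not fed is marked. By Theorem 2.3, it therefore suffices to decide whether a marked thread about to access $x$ is reachable.

This is coverability in a Petri net with polynomially many places. Its marking operations test for the minimal exposed pairs, so their number and their constants are at most doubly exponential. Lemma 3.1, with $k\le1$, solves the problem in doubly exponential time. ∎

### 3.3. The Lower Bound

An *alternating vector addition system with states* has counters over $\mathbb N$ and two kinds of rules. A unary rule leads from $q$ to $q'$ and changes at most one counter, by $\pm1$. A branching rule leads from $q$ to $q_1\wedge q_2$. Given a target $q_\ell$, the *winning* pairs $(q,v)$ are defined inductively. A pair is winning if $q=q_\ell$, or a unary rule leads to a winning pair, or a branching rule has both $(q_1,v)$ and $(q_2,v)$ winning. Deciding whether a given $(q_r,0)$ is winning is 2EXPTIME-hard [CS14]. Unit updates suffice, since larger ones can be counted off with auxiliary counters.

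**Theorem 3.3.** *Provability is 2EXPTIME-hard in all versions of the logic, already without join.*

*Proof.* Use one field $x$, a semaphore for each counter, and synchronizers $L$ and $\mathit{go}$. The main thread releases $L$, writes $x$, and continues at $q_r$ as the *controller*. Its code is as follows.

- At every $q$ it may *quit*: it acquires $L$, writes $x$ and stops.
- A unary rule becomes $\mathsf{rel}$, $\mathsf{acq}$ or $\mathsf{skip}$.
- For a branching rule it forks, which gives threads at new points $d_1$ and $d_2$. The thread at $d_i$ either acquires $\mathit{go}$ and becomes the controller at $q_i$, or executes $\mathsf{acq}\ L;\mathsf{rel}\ L;\mathsf{rel}\ \mathit{go}$ and stops.
- At $q_\ell$ it may fork, after which both threads quit.

The program is race-free and has no reads. By Theorem 2.3 and Proposition 2.4, it is provable in any version iff $b_0$ is not exposed. The first permit of $L$ is exposed by the first write. Hence $b_0$ is exposed iff the controller at $(q_r,0)$ is.

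The controller at a winning pair is exposed, by induction on winning. At $q_\ell$, each of the two quitting threads exposes the other. A permit produced by an increment is exposed because the controller can quit. The thread at $d_i$ is exposed because the other thread can release $\mathit{go}$ and so make it the controller at $q_i$.

Conversely, the following holders form a closed set over the reachable states after the first write:

- the permit of $L$, or the thread that has acquired it;
- the controller at a pair that is not winning;
- the thread at $d_i$, when $(q_i,v)$ is not winning for the current counters $v$.

Indeed, a writer must have $L$, and no other thread runs alongside the controller. While a thread is at $d_i$, its sibling can only release $\mathit{go}$ and stop. So the program is provable iff $(q_r,0)$ is not winning. ∎

## 4. Inference for Local Updates without Join

In this section histories are local, and the program is correct and without join. The algorithm of Section 3.2 no longer suffices. A holder may be exposed in its view and not in the current state, and different holders may need different interleavings to show their exposure. We prove that boundedly many configurations at a time are enough.

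Fix a field $x$. Let $P$ be the set of places. A holder on place $p$ is exposed iff the rest of the marking lies in an upward closed set $U_p\subseteq\mathbb N^P$. By Lemma 3.1 we can compute $K\geq1$ such that the minimal elements of all $U_p$, and the minimal hot markings, have at most $K$ tokens.

Suppose that a thread $a$ is about to access $x$ and is not fed. Enumerate ${\downarrow}a$ as a run $e_1,\dots,e_n$ and put $N_t=\{e_1,\dots,e_t\}$. A *blocker* is an unsafe holder that has a fed predecessor and is either $a$ or an ancestor of $a$. We write $e_{t(b)}$ for the producer of a blocker $b$.

### 4.1. Bounding the Width

**Lemma 4.1.** *The producers of the blockers can be partitioned into at most $2^{K-1}$ causal chains.*

*Proof.* First, a hot state has at most $K$ holders that are not exposed. Indeed, some $K$ of its tokens suffice to reach a writer, and all other holders can stay idle meanwhile.

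Second, every fed ancestor $c$ of $a$ has a hot view. Otherwise the views of all holders on a path from $c$ to $a$ would not be hot either, being reachable from that of $c$. By Lemma 2.2(3) these holders would be safe, and $a$ would be fed.

Now take pairwise incomparable producers of blockers, and a fed input of each, say $c_1,\dots,c_k$. These are distinct ancestors of $a$, and none is an ancestor of another. For each fed holder other than $b_0$, choose one fed predecessor. Following these choices from the $c_i$ gives a tree with root $b_0$ and leaves $c_1,\dots,c_k$. The children of a node are outputs of the one step in ${\downarrow}a$ that consumes it, so there are at most two.

Fix a leaf $c$ and a branching node on the path from $b_0$ to $c$. The child that is off this path is produced in ${\downarrow}c$. Follow the tree from that child to a leaf $c'$. The holder $c'$ is not consumed in ${\downarrow}c$, since it is not an ancestor of $c$. So there is a first holder on the way that is not consumed in ${\downarrow}c$. It is produced in ${\downarrow}c$, and hence is present in the view of $c$. It is fed, so by Lemma 2.2(1) it is not exposed there.

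Different branching nodes give different holders, all different from $c$. As the view of $c$ is hot, the path to $c$ has at most $K-1$ branching nodes. Hence $k\le2^{K-1}$, and Dilworth's theorem gives the chains. ∎

### 4.2. Bounding the Number of Views

Let $r$ be such that every colouring of the pairs of an $r$-element set with $|P|K$ colours has a monochromatic triangle. Put $R=2^{K-1}r$. This number is computable from the program.

**Lemma 4.2.** *There are configurations $C_b$, one for each blocker $b$, such that:*

1. *${\downarrow}b\subseteq C_b\subseteq N_{t(b)}$, and $b$ is exposed in $\mathrm{st}(C_b)$;*
2. *for each $t$, there are at most $R$ distinct sets $C_b\cap N_t$ with $t(b)\ge t$.*

*Proof.* We treat each chain of Lemma 4.1 separately, and obtain the bound $r$ for it. Start with $C_b={\downarrow}b$, and process $t=n,\dots,1$ in this order.

At time $t$, call the sets $C_b\cap N_t$ with $t(b)\geq t$ the *levels*. We maintain that the levels are nested. Passing from $t+1$ to $t$ preserves this. The old levels are intersected with $N_t$, and a new level ${\downarrow}b$ with $t(b)=t$ is contained in all the others, because the producers form a chain.

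Let the levels be $E_1\subsetneq\dots\subsetneq E_k$. To *raise* level $i<k$, replace $C_b$ by $C_b\cup E_{i+1}$ for every blocker $b$ at that level. The new set is a configuration inside $N_{t(b)}$, so its state still contains $b$. We allow the operation if all these blockers remain exposed.

Raising reduces the number of levels at time $t$. It does not increase their number at a time $t'>t$, because blockers whose sets agree on $N_{t'}$ also agree on $N_t$ and are treated alike. So it suffices to show that some level can be raised whenever $k\ge r$.

Suppose not. For each $i<k$, choose a blocker $b_i$ at level $i$, on place $p_i$, that is not exposed in $\mathrm{st}(C_{b_i}\cup E_{i+1})$. By (E2), it is not exposed in $\mathrm{st}(C_{b_i}\cup E_j)$ for any $j>i$. For $j\ge i$, let $M_{ij}$ be the marking of $\mathrm{st}(C_{b_i}\cup E_j)$ without the token of $b_i$. Then

$$M_{ii}\in U_{p_i},\qquad M_{ij}\notin U_{p_i}\quad(j>i).$$

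Each step changes the marking by a vector that does not depend on the enumeration. For a write this uses the last part of Lemma 2.1. Moreover $C_{b_i}\cup E_j$ is the disjoint union of $C_{b_i}\setminus N_t$ and $E_j$. Hence there are integer vectors $y_i$ and $z_j$ with

$$M_{ij}=y_i+z_j\qquad(j\ge i).$$

For $i<j$, some minimal element of $U_{p_i}$ lies below $M_{ii}$ and not below $M_{ij}$. So there is a place $s$ with $M_{ij}(s)<\min(M_{ii}(s),K)$. Colour the pair $i<j$ by $(s,M_{ij}(s))$, and take a monochromatic triangle $h<i<j$ of colour $(s,v)$. Then

$$M_{ii}(s)=M_{hi}(s)+M_{ij}(s)-M_{hj}(s)=v.$$

This contradicts $v=M_{ij}(s)<M_{ii}(s)$. ∎

### 4.3. The Algorithm

**Theorem 4.3 (Inference without Join).** *For programs without join, provability with fractional permissions and local updates is decidable.*

*Proof.* Check correctness, and then treat each field $x$ separately. Consider a machine that maintains configurations $D_0,D_1,\dots,D_R$, all initially empty, with $D_i\subseteq D_0$. Holders can be marked, and $b_0$ is initially unmarked. There are three operations.

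- **Step.** Choose a set $J$ of indices with $0\in J$. Choose a step enabled in $\mathrm{st}(D_0)$ whose inputs are present in $\mathrm{st}(D_i)$ for all $i\in J$, and add it to these $D_i$. Its outputs are marked iff all its inputs are.
- **Copy.** Set $D_j:=D_i$, where $j\neq0$.
- **Mark.** Mark a holder that is present and exposed in some $\mathrm{st}(D_i)$.

The goal is a marked thread of $\mathrm{st}(D_0)$ that is about to access $x$.

Each $D_i$ remains a configuration. By Lemma 2.2(1) and induction, marked holders are not fed. So if the goal is reachable, the condition of Theorem 2.3 fails.

Conversely, let $a$ be as above. If $b_0$ is unsafe, mark it and execute ${\downarrow}a$. Otherwise use Lemma 4.2. We maintain that, after $t$ steps, $D_0=N_t$ and each set $C_b\cap N_t$ with $t(b)\ge t$ occurs among $D_1,\dots,D_R$.

Before step $t$, each distinct set $F=C_b\cap N_t$ with $t(b)\geq t$ needs its own copy of $F\cap N_{t-1}$. At most $R$ copies are needed, and each required set is already present. So Copy can arrange this, by keeping one occurrence of each required set and overwriting other slots. Now execute $e_t$ in $D_0$ and in those slots whose $F$ contains it. Then mark the blockers $b$ produced by $e_t$, using the slot that holds $C_b$.

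Among $a$ and its ancestors, a holder that is not fed is either a blocker or has no fed predecessor. By induction all such holders become marked, including $a$. The goal is reached.

Finally, reachability of the goal is decidable. Let the *type* of a holder consist of its place, its mark, and the set $T=\{i:\text{it is present in }\mathrm{st}(D_i)\}$. The machine needs only the number of holders of each type, and the $R+1$ memories, which form a finite control. On this data the operations act as follows.

- Step removes $J$ from the sets $T$ of its inputs, produces outputs with $T=J$, and updates the memories indexed by $J$. This is a Petri net transition.
- Mark is a Petri net transition guarded by an upward closed condition with a known finite basis.
- Copy changes the types of all holders simultaneously by a fixed function. This is a transfer.

The goal is upward closed, and coverability is decidable for Petri nets with transfer arcs [DFS98, FS01]. ∎

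## 5. Inference for Local Updates with Join

A handle lets a thread's exposure depend on what it knows about one particular other thread. We use this to enforce FIFO order.

### 5.1. Encoding Communicating Machines

Let $\mathcal A_0,\mathcal A_1$ be finite automata connected by two perfect FIFO channels, one in each direction. A transition $!a$ sends the letter $a$, and $?a$ receives it. An execution is *accepting* if it starts with empty channels and ends with both automata in their final states. The existence of such an execution is $\Sigma^0_1$-complete [BZ83]. We may assume that final states have no outgoing transitions, and that each automaton begins with $!\#$ and then $?\#$, and never uses $\#$ again.

The program has a field $x$ and monitors $S_0,S_1,L_0,L_1$. Monitor $S_j$ guards the data of *side* $j$, encoded in Boolean fields:

- the state of $\mathcal A_j$;
- parity bits $n_j$ and $d_j$;
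- flags $\mathit{alive}_j[0]$ and $\mathit{alive}_j[1]$, initially false;
- $\mathit{mode}_j\in\{\text{idle},\text{due},\text{busy},\text{dead}\}$, initially idle.

Below, `with S` encloses a block between $\mathsf{acq}\ S$ and $\mathsf{rel}\ S$. A thread is stuck forever if its `await` fails or no suitable transition exists. The values `a` and `δ` are kept in the control point, and $k=1-j$.

```
main:   rel L0; rel L1; x := true; rel S0; rel S1; fork reader;
        any number of times: fork item_0 or fork item_1;
        acq S0; acq S1; acq L0; acq L1;
        await mode_0, mode_1 ∈ {idle, dead};  x := true

item_j:
 (emit)    with Sj: await mode_j = idle and not alive_j[n_j];
                    take a transition !a of A_j;
                    alive_j[n_j] := true; start child_{j,n_j}; flip n_j
 (deliver) with Sk: await mode_k = idle;  take a transition ?a of A_k;
                    δ := d_k; flip d_k; if a ≠ # then mode_k := due
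 (test)    with Sk: await mode_k = due and d_k = δ;  mode_k := busy
 (T)       either   acq Lk; rel Lk; with Sk: mode_k := idle
           or       join; fork twin_k; goto twin_k

twin_k:      with Sk: mode_k := dead

child_{j,ν}: either  go to q_end
             or      with Sj: alive_j[ν] := false;
                     then stop at a point other than q_end

reader:      with S0: await mode_0 = idle and A_0 is final;
             with S1: await mode_1 = idle and A_1 is final;
 (F)         acq L0; acq L1; read x
```

Here (T) and (F) are control points. The edges leaving (T) are $\mathsf{acq}\ L_k$ and $\mathsf{join}$. A child that takes its second branch *retires*, and can then never be joined.

The program is correct. The first write to $x$ precedes all other threads, and the other accesses to $x$ hold $L_0$. Each remaining field is accessed only under its monitor.

The *carrier* of a monitor is its permit or the thread that has acquired it. Before the first release, the carrier is `main`. For a field guarded by $S_j$, the carriers of $S_j$ form a closed set, and they form a path from $b_0$ in each run. So all accesses to that field are fed. From now on, safe and fed refer to $x$.

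Number the items of each side in order of emission, and give each child the number of its item. Three facts follow from the code by induction on runs.

- **(F1)** Emission $i+2$ of a side is causally after the retirement of child $i$ of that side. Only this child can reset the flag that emission $i$ sets.
- **(F2)** After each delivery on side $k$ but the first, only the previously delivered item can pass (test). The mode returns to idle only when that item completes the first branch of (T).
- **(F3)** While an item is at (T) on side $k$, the mode is busy. Only that item or its twins can change it, and the mode dead is permanent.

### 5.2. Correctness of the Encoding

**Lemma 5.1.** *If there is no accepting execution, the program has a proof with local updates.*

*Proof.* Call an item at (T) *informed* if its child retires in its causal past. We claim that the following holders form a closed set over the reachable states:

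- `main`;
- the carriers of the four monitors, except the first permits of $L_0$ and $L_1$;
- the informed items.

Only `main` writes $x$. The other listed holders are produced after its first write. At its last write it carries all four monitors and neither mode is busy, which excludes the other listed holders by (F3). A step that consumes `main` or a carrier produces such a holder again. An informed item cannot join, so its only step makes it the carrier of $L_k$. This proves the claim, and so all listed holders are safe. In particular, `main` is always fed.

Now consider a run in which the reader is about to read. Let $u_1,\dots,u_n$ be the numbers of the items delivered on side $k$, in order of delivery. They are distinct, and $u_1=1$ because of $\#$. The reader has found this side idle and final. By (F2), each item $u_i$ with $i<n$ has therefore passed (test) after the delivery of $u_{i+1}$, and has completed the first branch of (T) before the reader's check.

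Suppose that $u_{i+1}\le u_i+1$ for all $i<n$, on both sides. By induction and distinctness, $u_i=i$. The emissions and deliveries of the run then form an accepting execution, contrary to the assumption.

So $u_{i+1}\ge u_i+2$ for some $i$ on some side $k$. By (F1), child $u_i$ retires causally before the emission of item $u_{i+1}$. That emission precedes its delivery, which precedes the test of item $u_i$. Hence item $u_i$ is informed at (T).

This gives a path of safe holders to the read. It starts at $b_0$ and follows the carriers of $S_k$ until this item reaches (T). It then passes through the item, and follows the carriers of $L_k$ to the reader. So the reader is fed, and Theorem 2.3 applies. ∎

**Lemma 5.2.** *If there is an accepting execution, the program has no proof with local updates.*

*Proof.* We construct a run. First `main` forks the reader and enough items, and stays in its loop. The transitions of the execution are then simulated in order. Directly after the delivery of item $i+1$, item $i$ of the same origin passes (test) and takes the first branch of (T). Child $i$ retires directly before emission $i+2$ of its side, and takes no step if there is no such emission. Finally the reader runs until it is about to read.

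We show that three kinds of holders in this run are unsafe.

*The first permits of $L_0$ and $L_1$.* In their views, `main` can proceed to its first write.

*The reader at (F).* In the state of the run at that moment, all monitors are free and both modes are idle. So `main` can proceed to its last write, and Lemma 2.2(1) applies.

*Every item at (T).* Consider item $i$ of side $j$, tested on side $k$. Assign each step of an item or child to the side whose monitor is used by the block containing it. The only direct causal dependencies between the two sides lead from an emission to its delivery. Let $D$ consist of:

- the steps of `main`;
- the steps of side $j$ up to the end of emission $i+1$;
- the steps of side $k$ up to the end of this item's (test).

The deliveries of side $k$ in $D$ concern items numbered at most $i+1$, whose emissions are in $D$. The deliveries of side $j$ in $D$ precede emission $i+1$ in the run. So the corresponding emissions precede this (test), and are in $D$ too. Hence $D$ is a configuration.

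In $\mathrm{st}(D)$ all monitors are free, side $j$ is idle, and child $i$ has not moved. The child can now terminate, and the item can join it and fork. This gives two twins. Either twin can set $\mathit{mode}_k$ to dead while the other stays idle, after which `main` can reach its last write. So both twins are exposed. By (E3) and (E2), the item is exposed in $\mathrm{st}(D)$, and hence is unsafe.

Finally, consider the carriers of $L_0$ and $L_1$ in this run, other than `main` and the first permits. Each predecessor of such a holder is again such a holder, or is of one of the three unsafe kinds. By induction, none of them is fed. The reader about to read $x$ is one of them, so by Theorem 2.3 there is no proof. ∎

**Theorem 5.3 (Inference with Join is Undecidable).** *Provability with fractional permissions and local updates is $\Pi^0_1$-complete. It is hard already for correct programs whose only synchronizers are four monitors.*

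*Proof.* Hardness follows from Lemmas 5.1 and 5.2. For membership, correctness and exposure are decidable. By Theorem 2.3, the unprovability of a correct program is then witnessed by a finite run, which can be checked. ∎

Theorems 3.2, 3.3, 4.3 and 5.3, with the construction of annotations in Section 3.1, prove Theorem 1.1.

## 6. Related Work

The closest work on inference is that of Terauchi [Ter08], who infers fractional capabilities for locks, semaphores and joins by linear programming. Ferrara and Müller [FM12] infer access permissions by abstract interpretation. Flanagan and Freund [FF07] show that inference for their race-free type system is NP-complete. Resource invariants have been synthesized by thread-modular shape analysis [GBCS07] and by bi-abduction [CDV09], and Le [Le25] automates frame inference with fractional permissions. These methods handle heap structures that our language lacks. Each of them searches within a chosen format, whereas we quantify over all assertions and all ghost state. We know of no earlier decidability or undecidability result for that problem.

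Building a proof out of execution histories goes back to Owicki [Owi75]. Our treatment of ghost state follows the Views framework [DBG+13] and Iris [JKJ+18]. Hayman and Winskel [HW08] give a Petri net semantics of ownership in concurrent separation logic. Completeness theorems for Iris have been proved recently [HZL+26, ZGT26]. Iris has shared invariants, through which resources can move outside the program's locks and thread contracts. The escrows of [TVD14] serve a similar purpose, for transfers like that of Section 1.2. Such mechanisms are absent from [AHHH15] and from our logic.

Finkbeiner and Olderog [FO17] introduced Petri games with causal memory. Finkbeiner and Gölz [FG17] solve bounded Petri games with one system player by reducing them to games of complete information. Exposure applies the same idea, with one indivisible piece of permission as the player. Our nets are unbounded, and fractions give several pieces that act concurrently on different knowledge. Sections 4 and 5 address this combination.

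Abdulla et al. [AAAK19], and Conrado and Pavlogiannis [CP26], use stale views to prove undecidability of reachability under release/acquire memory. We borrow from them the idea of ruling out skipped messages by testing what a thread does not yet know. Our programs are race-free and sequentially consistent, and their correctness is decidable. The stale views arise only in their proofs.

## 7. Conclusion

We have classified permission inference for Boolean programs with unbounded thread creation. It is undecidable when fractional permissions, joining and local ghost updates are combined, and it is decidable when any one of them is removed. In particular, annotations can be generated for programs with dynamic threads and monitors whenever they exist. With global updates this extends to join, at optimal worst-case cost.

Several questions remain open:

- We have no elementary upper bound for local updates without join.
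- The generated annotations contain unbounded histories. A practical tool would need more compact ones.
- The language has no recursion and no allocation of fields or monitors, and each thread has at most one joiner. Our decision procedures do not cover the proportional rule of [AHHH15] for multiple joiners.

## References

[AAAK19] P. A. Abdulla, J. Arora, M. F. Atig, S. Krishna. Verification of programs under the release-acquire semantics. PLDI 2019.

[AHHH15] A. Amighi, C. Haack, M. Huisman, C. Hurlin. Permission-based separation logic for multithreaded Java programs. *Logical Methods in Computer Science* 11(1:2), 2015.

[BCOP05] R. Bornat, C. Calcagno, P. O'Hearn, M. Parkinson. Permission accounting in separation logic. POPL 2005.

[Boy03] J. Boyland. Checking interference with fractional permissions. SAS 2003.

[Bro07] S. Brookes. A semantics for concurrent separation logic. *Theoretical Computer Science* 375, 2007.

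[BZ83] D. Brand, P. Zafiropulo. On communicating finite-state machines. *Journal of the ACM* 30(2), 1983.

[CDV09] C. Calcagno, D. Distefano, V. Vafeiadis. Bi-abductive resource invariant synthesis. APLAS 2009.

[CP26] G. K. Conrado, A. Pavlogiannis. On the decidability of verification under release/acquire. arXiv:2604.13683, 2026.

[CS14] J.-B. Courtois, S. Schmitz. Alternating vector addition systems with states. MFCS 2014.

[DBG+13] T. Dinsdale-Young, L. Birkedal, P. Gardner, M. Parkinson, H. Yang. Views: compositional reasoning for concurrent programs. POPL 2013.

[DFS98] C. Dufourd, A. Finkel, Ph. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.

[Eng91] J. Engelfriet. Branching processes of Petri nets. *Acta Informatica* 28, 1991.

[FF07] C. Flanagan, S. N. Freund. Type inference against races. *Science of Computer Programming* 64, 2007.

[FG17] B. Finkbeiner, P. Gölz. Synthesis in distributed environments. FSTTCS 2017.

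[FM12] P. Ferrara, P. Müller. Automatic inference of access permissions. VMCAI 2012.

[FO17] B. Finkbeiner, E.-R. Olderog. Petri games: synthesis of distributed systems with causal memory. *Information and Computation* 253, 2017.

[FS01] A. Finkel, Ph. Schnoebelen. Well-structured transition systems everywhere! *Theoretical Computer Science* 256, 2001.

[GBCS07] A. Gotsman, J. Berdine, B. Cook, M. Sagiv. Thread-modular shape analysis. PLDI 2007.

[GS92] S. M. German, A. P. Sistla. Reasoning about systems with many processes. *Journal of the ACM* 39(3), 1992.

[HW08] J. Hayman, G. Winskel. Independence and concurrent separation logic. *Logical Methods in Computer Science* 4(1), 2008.

[HZL+26] J. Hostert, Z. Zhang, P. Liu, S. O. Gregersen, R. Jung, J. Tassarotti. Completeness of Iris-based program logics. 2026.

[JKJ+18] R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, D. Dreyer. Iris from the ground up. *Journal of Functional Programming* 28, 2018.

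[Le25] Q. L. Le. Compositional verification in concurrent separation logic with permissions regions. arXiv:2508.18115, 2025.

[OHe07] P. W. O'Hearn. Resources, concurrency and local reasoning. *Theoretical Computer Science* 375, 2007.

[Owi75] S. Owicki. *Axiomatic Proof Techniques for Parallel Programs.* PhD thesis, Cornell University, 1975.

[Rac78] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.

[Ter08] T. Terauchi. Checking race freedom via linear programming. PLDI 2008.

[TVD14] A. Turon, V. Vafeiadis, D. Dreyer. GPS: navigating weak memory with ghosts, protocols, and separation. OOPSLA 2014.

[ZGT26] Z. Zhang, S. O. Gregersen, J. Tassarotti. Completeness of logical atomicity for linearizability in concurrent separation logic. arXiv:2607.11435, 2026.
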